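\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\hP}{\hat{\Phi}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Yang--Mills--Higgs asymptotics on AC $3$-manifolds]{A short proof of the asymptotics of finite energy Yang--Mills--Higgs fields on AC $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of Fadel's theorems on the mass, the charge and the asymptotic behavior of finite energy $\SU$ Yang--Mills--Higgs fields on asymptotically conical $3$-manifolds with one end. The exponential decay of the components transverse to the Higgs field is read off from a single divergence identity. The polynomial decay rates, and the convergence to a reducible configuration at infinity, then follow from one linear statement about square integrable real $1$-forms. The argument makes no use of the Gaussian curvature of the link, which was previously required to be positive in order to treat critical points other than monopoles.
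\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $(X^3,g)$ be a complete, connected, oriented Riemannian $3$-manifold, let $G$ be a compact Lie group, and let $P\to X$ be a principal $G$-bundle. Its adjoint bundle $\mathfrak g_P$ is given the metric defined by an invariant inner product on $\mathfrak g$; for $G=\SU$ we take $\langle a,b\rangle=-2\,\mathrm{tr}(ab)$. A \emph{configuration} $(A,\Phi)$ consists of a smooth connection on $P$ and a smooth section of $\mathfrak g_P$. We write $\mathscr C(P)$ for the set of configurations whose \emph{Yang--Mills--Higgs energy}
\[
\mathcal E_X(A,\Phi)=\frac12\int_X|F_A|^2+|\nabla_A\Phi|^2
\]
is finite. The \emph{critical points} of the energy are the solutions of
\begin{subequations}
\begin{align}
\Delta_A\Phi&=0,\label{eq:EL1}\\
d_A^*F_A&=[\nabla_A\Phi,\Phi].\label{eq:EL2}
\end{align}
\end{subequations}
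Among them are the \emph{monopoles}, defined by $F_A=*\nabla_A\Phi$. A configuration is called \emph{irreducible} if $\nabla_A\Phi\not\equiv0$.

Throughout the paper $X$ is \emph{asymptotically conical} (AC) with one end and rate $\nu\in(0,\infty)$. This means that the complement of a compact set is identified, as an oriented manifold, with $(1,\infty)_r\times\Sigma$, where the \emph{link} $(\Sigma,g_\Sigma)$ is a closed connected oriented surface, and that for $g_C=dr^2+r^2g_\Sigma$ one has
\[
|\nabla_C^j(g-g_C)|_{g_C}=O(r^{-\nu-j})\qquad\text{for all }j\geq0.
\]
We fix a \emph{radius function}, that is, a smooth proper $\rho:X\to[1,\infty)$ which equals $r$ where $r\geq2$.

On $\mathbb R^3$, the decay of finite energy critical points was established by Taubes \cite[Theorems IV.10.3 and IV.10.5]{JT}, and the integrality of the charge of an arbitrary finite energy configuration by Groisser \cite{Gro}. Monopoles were later studied on asymptotically Euclidean manifolds by Floer \cite{Flo}, and on AC manifolds by Kottke \cite{Kot} and Oliveira \cite{Oli}. The theorems of Groisser and Taubes were extended to AC manifolds by Fadel \cite[Theorems 1.1 and 1.4]{Fad}. For critical points which are not monopoles, he obtained the quadratic decay of $F_A$, and the limit at infinity, when $\Sigma$ has positive Gaussian curvature.

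The proof in \cite{Fad} draws on a substantial amount of analysis. It uses van Coevering's heat kernel, Green's function and weighted H\"older estimates \cite{vC}, $\varepsilon$-regularity, Uhlenbeck's gauge fixing and compactness theorems, Bochner inequalities for $[F_A,\Phi]$, $[\nabla_A\Phi,\Phi]$, $\nabla_AF_A$ and $\nabla_A^2\Phi$, refined Kato inequalities, and the Moser iteration of Bando--Kasue--Nakajima \cite{BKN}. Related work follows the same lines: transverse decay is derived from Bochner inequalities in \cite{FNO,Li,Fad26}, and Vieira \cite{Vie} derives polynomial decay in higher dimensions from refined Kato inequalities, under sign conditions on the curvature of the cone.

The purpose of this paper is to prove Fadel's two theorems without any of these tools. We use only Stokes' theorem, the maximum principle, the Weitzenb\"ock formula for $1$-forms, and the local Sobolev and linear elliptic estimates.

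\subsection{Main results}

For large $R$ put $B_R=\{\rho<R\}$, $U_R=\{\rho\geq R\}$ and $\Sigma_R=\{\rho=R\}\cong\Sigma$. Where $\Phi\neq0$, put $\hP=\Phi/|\Phi|$. Let $\lambda_1$ be the first positive eigenvalue of the Laplacian on functions of $\Sigma$, and fix once and for all a number $\mu$ with
\begin{equation}\label{eq:mu}
0<\mu<\nu\qquad\text{and}\qquad\mu(\mu+1)<\lambda_1.
\end{equation}

\begin{theorem}[Mass and charge]\label{thm:1}
Let $(A,\Phi)\in\mathscr C(P)$.
\begin{itemize}
\item[(i)] Exactly one constant $m$, called the \emph{mass}, satisfies $m-|\Phi|\in L^6(X)$. It is nonnegative.
\item[(ii)] If $G=\SU$ and $m>0$, then the \emph{charge}
\[
k:=\frac1{4\pi m}\int_X\langle F_A\wedge\nabla_A\Phi\rangle
\]
belongs to $\mathbb Z$.
\item[(iii)] If $\Delta_A\Phi=0$, then $|\Phi|\leq m$ on $X$, and $|\Phi|\to m$ uniformly as $\rho\to\infty$.
\item[(iv)] If $G=\SU$ and $|\Phi|\to m>0$ uniformly, then
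\[
k=\lim_{R\to\infty}\frac1{4\pi}\int_{\Sigma_R}\langle\hP,F_A\rangle.
\]
For all large $R$, the charge is also the Brouwer degree of $\hP:\Sigma_R\to\mathbb S^2$ in a trivialization of $P$, and the eigenspaces of $\Phi$ split $P\times_{\SU}\mathbb C^2$ over $\Sigma_R$ as $\mathscr L\oplus\mathscr L^{-1}$ with $\deg\mathscr L=k$.
\end{itemize}
An $\SU$ monopole in $\mathscr C(P)$ with $m>0$ has energy $4\pi mk$. An irreducible $\SU$ monopole in $\mathscr C(P)$ has $m>0$ and $k>0$, and its Higgs field vanishes somewhere.
\end{theorem}

\begin{theorem}[Asymptotics of critical points]\label{thm:2}
Let $G=\SU$ and let $(A,\Phi)\in\mathscr C(P)$ be a critical point of mass $m>0$ and charge $k$. Then the following hold on $U_{R_0}$ for some $R_0$, with constants that may depend on $(A,\Phi)$.
\begin{itemize}
\item[(i)] For each $c\in(0,1)$, $\;|[\nabla_A\Phi,\Phi]|+|[F_A,\Phi]|\lesssim_c e^{-cm\rho}$.
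\item[(ii)] If $(A,\Phi)$ is irreducible, then $m-|\Phi|\sim\rho^{-1}$. Otherwise $|\Phi|\equiv m$.
\item[(iii)] $|\nabla_A\Phi|\lesssim\rho^{-2}$.
\item[(iv)] $|F_A|\lesssim\rho^{-2}$.
\item[(v)] There are a principal $\SU$-bundle $P_\infty\to\Sigma$, an identification of $P|_{U_{R_0}}$ with its pullback, and a smooth configuration $(A_\infty,\Phi_\infty)$ on $P_\infty$ such that:
\begin{itemize}
\item[(v.a)] $\|(A,\Phi)|_{\Sigma_R}-(A_\infty,\Phi_\infty)\|_{C^0(\Sigma,g_\Sigma)}\to0$ as $R\to\infty$;
\item[(v.b)] $\nabla_{A_\infty}\Phi_\infty=0$ and $|\Phi_\infty|=m$;
\item[(v.c)] $A_\infty$ is reducible and Yang--Mills, with $F_{A_\infty}=\frac{4\pi k}{m\Vol(\Sigma)}\,\vol_\Sigma\otimes\Phi_\infty$.
\end{itemize}
\end{itemize}
\end{theorem}

Parts (ii)--(v) are deduced from (i) and the following expansions, the first of which is \cite[Corollary 1.9]{Fad}.

\begin{proposition}[Leading terms]\label{prop:expansion}
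Under the hypotheses of Theorem \ref{thm:2},
\begin{align}
|\Phi|&=m-\frac{\|\nabla_A\Phi\|_{L^2(X)}^2}{m\Vol(\Sigma)}\,\frac1\rho+O_\infty(\rho^{-1-\mu}),\label{eq:expPhi}\\
\langle\hP,F_A\rangle&=\frac{4\pi k}{\Vol(\Sigma)}\,\vol_\Sigma+O_\infty(\rho^{-2-\mu}),\label{eq:expF}
\end{align}
where $O_\infty$ indicates that each derivative of the remainder gains a factor $\rho^{-1}$. For a monopole, the first expansion reads $|\Phi|=m-\frac{4\pi k}{\Vol(\Sigma)}\rho^{-1}+O_\infty(\rho^{-1-\mu})$.
\end{proposition}

\begin{remark}
In \cite{Fad}, parts (iv) and (v) of Theorem \ref{thm:2} are proved when $(A,\Phi)$ is a monopole or the Gaussian curvature $K^\Sigma$ is positive. The second condition arises because a differential inequality for the norm of $F_A$ contains the Ricci term $\rho^{-2}(K^\Sigma-1)$, which is large enough to change the exponent of decay. Here the longitudinal part of $*F_A$ is written, up to a rapidly decaying error, as the differential of a function. The Laplace equation for that function has no curvature term, so every link is allowed.
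\end{remark}

\begin{remark}
Irreducibility is implicit in \cite{Fad} in the two places where we have assumed it. It cannot be omitted there, as the trivial connection with a constant Higgs field shows. We also note that \cite{Fad} extends parts (i) and (iii) of Theorem \ref{thm:1} to some manifolds which are not AC; we do not consider those.
\end{remark}

\subsection{Organization}

Section \ref{sec:linear} is linear. Its main result, Proposition \ref{prop:forms}, says that an $L^2$ $1$-form on the end which is closed and coclosed up to rapidly decaying errors is asymptotic to a multiple of $\rho^{-2}d\rho$.

Section \ref{sec:charge} proves Theorem \ref{thm:1}. The mass is found as a limit of averages over dyadic annuli, which makes a Liouville theorem unnecessary. The rest of that section is a condensed form of Groisser's argument \cite{Gro}, as adapted in \cite[\S3]{Fad}.

Section \ref{sec:asymptotics} proves Theorem \ref{thm:2} and Proposition \ref{prop:expansion}. The plan is that of Taubes on $\mathbb R^3$ \cite[Chapter IV]{JT}: first show that the transverse fields decay exponentially, then regard the longitudinal ones as abelian fields with small sources. The simplification lies in how the two steps are carried out. The first is reduced to the identity \eqref{eq:key}. The second is Proposition \ref{prop:forms}, applied to $\nabla_A\Phi$ and $*F_A$ at the same time. The limiting connection is then obtained by integrating along rays.

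\subsection{Notations and conventions}

We write $x\lesssim y$ for $x\leq Cy$, and $x\sim y$ if also $y\lesssim x$. Constants may depend on $X$ and on the fixed data under discussion, but never on the point or on a varying radius. Laplacians are nonnegative: $\Delta=d^*d$ on functions. The symbol $S\#T$ stands for a bilinear expression in $S$ and $T$ with parallel coefficients. We choose cut-off functions $0\leq\chi_R\leq1$ with $\chi_R=1$ on $B_R$, $\chi_R=0$ on $U_{2R}$ and $|d\chi_R|\lesssim R^{-1}$. Norms $\|\cdot\|_p$ are those of $L^p(X)$.

For a real tensor $T$ on the end, $T=O_\infty(\rho^{-s})$ means $|\nabla^jT|=O(\rho^{-s-j})$ for all $j\geq0$. It does not matter whether $g$ or $g_C$ is used here. Put $t=\log\rho$. In the coordinates given by $t$ and a finite atlas of $\Sigma$, a $p$-form is $O_\infty(\rho^{-s})$ if and only if its coefficients and all their derivatives are $O(e^{(p-s)t})$. We call $T$ \emph{negligible} if $T=O_\infty(\rho^{-s})$ for every $s$.

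\section{Linear analysis on AC $3$-manifolds}\label{sec:linear}

This section contains all the linear estimates that we need. They rest on two standard consequences of the AC condition.

\begin{itemize}
\item[(A)] The injectivity radius of $X$ is positive, and its curvature tensor $\mathcal R_g$ is bounded together with each derivative. The Sobolev and Morrey inequalities therefore hold uniformly on balls of a fixed small radius. Hence $W^{1,2}(X)\hookrightarrow L^p(X)$ for $2\leq p\leq6$, and every function in $W^{1,6}(X)$ tends uniformly to zero at infinity. By Kato's inequality $|d|\xi||\leq|\nabla\xi|$, these facts apply to the norm of a section of any bundle with a metric connection.

\item[(B)] Let $N_R=\{R<\rho<4R\}$. After a dilation, the metrics $R^{-2}g$ on $N_R$ converge smoothly to $g_C$ on $[1,4]\times\Sigma$. So the scale invariant Sobolev--Poincar\'e inequality
\[
\|f-\bar f\|_{L^6(N_R)}\leq C\|df\|_{L^2(N_R)},
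\]
where $\bar f$ is the mean of $f$ on $N_R$, holds with $C$ independent of large $R$. Interior elliptic estimates on the rescaled annuli are uniform too. Thus, if $L$ is $\Delta$ or $d+d^*$, if $L\xi$ is negligible, and if $\|\xi\|_{L^2(N_R)}=O(R^{3/2-s})$, then $\xi=O_\infty(\rho^{-s})$.
\end{itemize}

\subsection{Three elementary estimates}

\begin{lemma}\label{lem:sobolev}
If $f$ is locally Lipschitz on $X$ and $df\in L^2$, then there is a unique constant $m$ with $f-m\in L^6$. Moreover $\|f-m\|_6\leq C\|df\|_2$, where $C$ depends only on $X$. If $f\geq0$, then $m\geq0$.
\end{lemma}

\begin{proof}
Fix a large $R$ and cover $X$ by the connected sets $\Omega_0=B_{4R}$ and $\Omega_j=N_{2^jR}$, $j\geq1$. Let $f_j$ be the mean of $f$ on $\Omega_j$ and let $\varepsilon_j=\|df\|_{L^2(\Omega_j)}$, so that $\sum\varepsilon_j^2\leq2\|df\|_2^2$. By (B), and the Sobolev--Poincar\'e inequality on $\Omega_0$, we have $\|f-f_j\|_{L^6(\Omega_j)}\lesssim\varepsilon_j$. Both $\Omega_j$ and $\Omega_j\cap\Omega_{j+1}$ have volume $\sim2^{3j}$. Hence $|f_j-f_{j+1}|\lesssim2^{-j/2}(\varepsilon_j+\varepsilon_{j+1})$, the means $f_j$ converge to some $m$, and
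\[
\|f-m\|_{L^6(\Omega_j)}\lesssim\sum_{i\geq0}2^{-i/2}\varepsilon_{j+i}.
\]
As a sequence in $j$, the right side has $\ell^2$ norm, and therefore $\ell^6$ norm, at most $C\|df\|_2$. Uniqueness holds because $X$ has infinite volume.
\end{proof}

The next lemma is a linear version of the estimate behind \cite[Lemma 3.8]{Fad}; see also \cite[Theorem V.8.1]{JT}.

\begin{lemma}\label{lem:garding}
Let $V\to X$ be a Euclidean vector bundle with a metric connection $\nabla$ whose curvature satisfies $|F_V|\in L^2+L^\infty$, and let $D=d_\nabla+d_\nabla^*$. If $\theta\in\Omega^1(X,V)$ and $\theta,D\theta\in L^2$, then $\nabla\theta\in L^2$.
\end{lemma}

\begin{proof}
Given $\varepsilon>0$, truncation gives $|F_V|\leq C_\varepsilon+w$ with $w\geq0$ and $\|w\|_2\leq\varepsilon$. On $1$-forms we have the Weitzenb\"ock formula $D^2\xi=\nabla^*\nabla\xi+\mathcal R_g\#\xi+F_V\#\xi$ (see \cite[Theorem 3.2]{BL}). For compactly supported $\xi$ it yields
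\[
\|\nabla\xi\|_2^2\leq\|D\xi\|_2^2+C_\varepsilon'\|\xi\|_2^2+C\varepsilon\|\xi\|_4^2.
\]
By (A), $\|\xi\|_4^2\lesssim\|\xi\|_2^2+\|\nabla\xi\|_2^2$. Taking $\varepsilon$ small gives $\|\nabla\xi\|_2\lesssim\|D\xi\|_2+\|\xi\|_2$. Apply this to $\xi=\chi_R\theta$ and let $R\to\infty$.
\end{proof}

We shall pass from integral to pointwise decay by interpolation. A similar use of interpolation, starting from a pointwise bound, is made in \cite{Fad26}.

\begin{lemma}\label{lem:interpolation}
Let $T$ be a real tensor on the end with $\nabla^jT$ bounded for each $j\geq0$. If $\int_{U_R}|T|=O(e^{-bR})$ for some $b>0$, then $|\nabla^jT|=O(e^{-b'\rho})$ for all $j\geq0$ and $b'<b$. In particular, $T$ is negligible.
\end{lemma}

\begin{proof}
Let $N>j$. In normal coordinates on a small geodesic ball $B(x,\delta)$, the tensor $T$ differs from its Taylor polynomial of degree $N-1$ by $O(\delta^N)$, uniformly in $x$. All norms on polynomials of that degree are equivalent, so by scaling
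\[
|\nabla^jT|(x)\lesssim_N\delta^{-3-j}\int_{B(x,\delta)}|T|+\delta^{N-j}.
\]
For $\delta=e^{-b\rho(x)/(N+3)}$ both terms are $O\big(e^{-b\rho(x)(N-j)/(N+3)}\big)$. Now take $N$ large.
\end{proof}

\subsection{Almost harmonic functions and $1$-forms along the end}

We first treat functions, by a barrier and separation of variables. Both are classical; a barrier of the same kind appears in \cite[\S2]{Vie}.

\begin{lemma}\label{lem:functions}
Let $h$ be a smooth function on the end which tends uniformly to zero at infinity. If $\Delta h$ is negligible, then $h=q\rho^{-1}+O_\infty(\rho^{-1-\mu})$ for some $q\in\mathbb R$.
\end{lemma}

\begin{proof}
The positive function $\psi=\rho^{-1}-\rho^{-1-\mu}$ satisfies
\[
\Delta\psi=\mu(1+\mu)\rho^{-3-\mu}+O(\rho^{-3-\nu}),
\]
so $\Delta\psi\gtrsim\rho^{-3-\mu}$ on some $U_R$. For large $M$, the functions $M\psi\pm h$ are superharmonic on $U_R$, positive on $\Sigma_R$, and tend to zero at infinity. By the maximum principle $|h|\leq M\psi$, and (B) gives $h=O_\infty(\rho^{-1})$.

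It follows that $\Delta_{g_C}h=O_\infty(\rho^{-3-\nu})$. Denote $t$-derivatives by primes. The function $w=\rho h$ is bounded on the cylinder $[t_0,\infty)\times\Sigma$, together with each derivative, and
\begin{equation}\label{eq:cylinder}
w''-w'-\Delta_\Sigma w=f:=-\rho^3\Delta_{g_C}h,
\end{equation}
where $f$ and all its derivatives are $O(e^{-\nu t})$. The mean $\bar w(t)$ of $w$ over $\Sigma$ satisfies $(e^{-t}\bar w')'=e^{-t}\bar f$. Integrating from infinity gives $\bar w'=O(e^{-\nu t})$, so $\bar w=q+O(e^{-\nu t})$ for some $q$.

Next put $v=w-\bar w$ and $y(t)=\|v(t,\cdot)\|_{L^2(\Sigma)}$. Where $y>0$ we have $yy'=\langle v,v'\rangle_{L^2}$ and, by Cauchy--Schwarz, $yy''\geq\langle v,v''\rangle_{L^2}$. As $v$ has mean zero, \eqref{eq:cylinder} gives
\[
y''-y'\geq\lambda_1y-Ce^{-\nu t}\qquad\text{where }y>0.
\]
By \eqref{eq:mu}, for large $M$ the bounded function $z=y-Me^{-\mu t}$ satisfies $z(t_0)<0$, and $z''\geq z'+\lambda_1z$ wherever $z>0$. If $z$ were positive somewhere, there would be a point with $z>0$ and $z'>0$. From that point on $z$ would be increasing and convex, hence unbounded. Therefore $z\leq0$, and $\|w(t,\cdot)-q\|_{L^2(\Sigma)}=O(e^{-\mu t})$.

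Finally, $w-q$ also solves \eqref{eq:cylinder}. Interior estimates on $[t-1,t+1]\times\Sigma$ show that $w-q$ and all its derivatives are $O(e^{-\mu t})$, as required.
\end{proof}

A square integrable $1$-form decays fast enough to be integrated radially from infinity, a familiar device on cones (cf.\ \cite[Lemma 2.12]{Kar} and \cite{FHN}). This reduces $1$-forms to functions, whatever the genus of $\Sigma$.

\begin{proposition}\label{prop:forms}
Let $\alpha$ be a smooth, real, square integrable $1$-form on the end. If $d\alpha$ and $d^*\alpha$ are negligible, then
\[
\alpha=q\rho^{-2}d\rho+O_\infty(\rho^{-2-\mu}),\qquad\text{where}\quad q=\frac1{\Vol(\Sigma)}\lim_{R\to\infty}\int_{\Sigma_R}*\alpha.
\]
\end{proposition}

\begin{proof}
By (B), $\alpha=O_\infty(\rho^{-3/2})$. Thus the coefficients of $\alpha$ on the cylinder, and all their derivatives, are $O(e^{-t/2})$. For any form $\gamma$ with this last property set
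\[
I\gamma=-\int_0^\infty T_s^*(\iota_{\partial_t}\gamma)\,ds,
\]
where $T_s$ is translation by $s$ in $t$. Since $T_s^*\alpha\to0$ as $s\to\infty$, Cartan's formula gives $\alpha=d(I\alpha)+I(d\alpha)$. The form $I(d\alpha)$ is negligible because $d\alpha$ is. The function $h=I\alpha$ is $O(\rho^{-1/2})$, and $\Delta h=d^*\alpha-d^*I(d\alpha)$ is negligible. Lemma \ref{lem:functions} now gives the expansion of $\alpha$ for some constant $q$. Its value follows from
\begin{equation}\label{eq:star}
*(\rho^{-2}d\rho)=\vol_\Sigma+O_\infty(\rho^{-2-\nu})
\end{equation}
by integrating $*\alpha$ over $\Sigma_R$, whose area is $O(R^2)$.
\end{proof}

\section{Mass, charge and energy}\label{sec:charge}

In this section we prove Theorem \ref{thm:1}. Fix $(A,\Phi)\in\mathscr C(P)$.

\subsection{The mass}

\begin{proof}[Proof of Theorem \ref{thm:1} (i) and (iii)]
By Kato's inequality $d|\Phi|\in L^2$, so (i) is Lemma \ref{lem:sobolev} for $f=|\Phi|$.

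Suppose $\Delta_A\Phi=0$. Where $\Phi\neq0$,
\[
\Delta|\Phi|=|\Phi|^{-1}\big(|d|\Phi||^2-|\nabla_A\Phi|^2\big)\leq0.
\]
For $\varepsilon>0$ let $v=\max\{|\Phi|-m-\varepsilon,0\}$. Then $v\in L^2$, because $v^2\leq\varepsilon^{-4}(|\Phi|-m)^6$. Multiplying the displayed inequality by $\chi_R^2v$ and integrating by parts gives $\|\chi_Rdv\|_2\leq2\|v\,d\chi_R\|_2$, which tends to zero as $R\to\infty$. So $v$ is constant, hence zero. This proves $|\Phi|\leq m$.

Now $d_A^*\nabla_A\Phi=0$ and $d_A\nabla_A\Phi=[F_A,\Phi]\in L^2$. By Lemma \ref{lem:garding} and (A), $\nabla_A\Phi\in L^6$. Thus $m-|\Phi|$ lies in $W^{1,6}(X)$ and tends uniformly to zero.
\end{proof}

\subsection{The abelian connection and the charge}\label{subsec:charge}

From now on $G=\SU$. Where $\Phi\neq0$, a section of $\mathfrak g_P$ splits as $\xi=\langle\hP,\xi\rangle\hP+\xi^\perp$ into its \emph{longitudinal} and \emph{transverse} parts. In our normalization the bracket is a cross product on $\mathfrak{su}(2)\cong\mathbb R^3$, so $[\hP,\cdot\,]$ annihilates $\hP$ and rotates the transverse plane through a right angle. We have
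\begin{equation}\label{eq:algebra}
[[\xi,\hP],\hP]=-\xi^\perp,\qquad|[\xi,\Phi]|=|\Phi||\xi^\perp|,\qquad\nabla_A\hP=|\Phi|^{-1}(\nabla_A\Phi)^\perp.
\end{equation}

Define $W=[\nabla_A\hP,\hP]$ and $\tilde A=A+W$. Then $[W,\hP]=-\nabla_A\hP$ and
\[
d_AW=-F_A^\perp-[\nabla_A\hP\wedge\nabla_A\hP],\qquad[W\wedge W]=[\nabla_A\hP\wedge\nabla_A\hP].
\]
Since $F_{\tilde A}=F_A+d_AW+\frac12[W\wedge W]$, we obtain
\begin{equation}\label{eq:abelian}
\nabla_{\tilde A}\hP=0,\qquad F_{\tilde A}=\omega\otimes\hP,\qquad\omega:=\big\langle\hP,\,F_A-\tfrac12[\nabla_A\hP\wedge\nabla_A\hP]\big\rangle.
\end{equation}
The real $2$-form $\omega$ is the electromagnetic field of 't Hooft \cite{tH}.

\begin{proof}[Proof of Theorem \ref{thm:1} (iv)]
On some $U_{R_0}$ we have $|\Phi|\geq m/2$. There the eigenspaces of $\hP$ split $P\times_{\SU}\mathbb C^2$ as $\mathscr L\oplus\mathscr L^{-1}$, where $\mathscr L$ belongs to the eigenvalue $-i/2$. By \eqref{eq:abelian}, $\tilde A$ induces a connection on $\mathscr L$ with curvature $-\frac i2\omega$. Hence $\omega$ is closed, and
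\[
\ell:=\deg\mathscr L|_{\Sigma_R}=\frac1{4\pi}\int_{\Sigma_R}\omega
\]
is an integer independent of $R\geq R_0$. The bundle $P$ is trivial, as $\SU$ is $2$-connected. In any trivialization $\mathscr L$ is the pullback by $\hP$ of a Hopf line bundle on $\mathbb S^2\subset\mathfrak{su}(2)$. We orient $\mathbb S^2$ so that this bundle has degree one. Then $\ell$ is the Brouwer degree of $\hP|_{\Sigma_R}$.

It remains to compare $\ell$ with the fluxes $p(R)=\int_{\Sigma_R}\langle\Phi,F_A\rangle$ and $\hat p(R)=\int_{\Sigma_R}\langle\hP,F_A\rangle$. By Stokes' theorem and the Bianchi identity, $p(R)\to4\pi mk$. Likewise $\hat p(R)$ has a limit, because $d\langle\hP,F_A\rangle=\langle\nabla_A\hP\wedge F_A\rangle$ is integrable on $U_{R_0}$. By \eqref{eq:algebra} and \eqref{eq:abelian},
\[
|p(R)-m\hat p(R)|+|\hat p(R)-4\pi\ell|\lesssim\int_{\Sigma_R}\big|m-|\Phi|\big|\,|F_A|+|\nabla_A\Phi|^2.
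\]
By H\"older's inequality and $\Vol(B_{2S})\lesssim S^3$, the average of the right side over $R\in[S,2S]$ is at most a constant times
\[
\big\|m-|\Phi|\big\|_6\,\|F_A\|_{L^2(U_S)}+S^{-1}\|\nabla_A\Phi\|_2^2,
\]
which tends to zero as $S\to\infty$. The limit of the left side is therefore zero. Thus $4\pi k=\lim\hat p(R)=4\pi\ell$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:1}]
For (ii) we follow \cite{Gro} and replace $\Phi$ by a harmonic section. Let $\mathcal H$ be the $L^2$ closure of the set of forms $\nabla_A\phi$ with $\phi$ smooth and compactly supported. For such $\phi$, Lemma \ref{lem:sobolev} gives $\|\phi\|_6\leq C\|\nabla_A\phi\|_2$. So the orthogonal projection of $\nabla_A\Phi$ to $\mathcal H$ has the form $\nabla_A\phi$ with $\phi\in L^6$. The section $\Phi'=\Phi-\phi$ solves $\Delta_A\Phi'=0$ weakly, so it is smooth and $(A,\Phi')\in\mathscr C(P)$. It has the same mass as $\Phi$ because $\phi\in L^6$. It has the same charge because $*F_A\perp\mathcal H$, by the Bianchi identity. Parts (iii) and (iv), applied to $(A,\Phi')$, give $k\in\mathbb Z$.

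For a monopole, $\mathcal E_X(A,\Phi)=\|\nabla_A\Phi\|_2^2=\int_X\langle F_A\wedge\nabla_A\Phi\rangle$, which is $4\pi mk$ when $m>0$. If the monopole is irreducible, then $m>0$ by (iii), and so $k>0$. If its Higgs field had no zeros, $\omega$ would be a closed form on all of $X$. Stokes' theorem would then give $4\pi k=\int_{\Sigma_R}\omega=0$, a contradiction.
\end{proof}

\section{Asymptotics of critical points}\label{sec:asymptotics}

We turn to Theorem \ref{thm:2} and Proposition \ref{prop:expansion}. Fix a critical point $(A,\Phi)\in\mathscr C(P)$ of mass $m>0$. By Theorem \ref{thm:1} (iii), $|\Phi|\leq m$ on $X$, and we may choose $R_0$ so that $|\Phi|\geq m/2$ on $U_{R_0}$. We regard
\[
\Psi=(\nabla_A\Phi,\,*F_A)
\]
as a $1$-form with values in $\mathfrak g_P\oplus\mathfrak g_P$. Equations \eqref{eq:EL1} and \eqref{eq:EL2}, together with the Bianchi identity, give the first order system
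\begin{equation}\label{eq:system}
d_A^*\Psi=0,\qquad d_A\Psi=\big([F_A,\Phi],\,*[\nabla_A\Phi,\Phi]\big).
\end{equation}

\subsection{Bounds on derivatives}

\begin{lemma}\label{lem:bounds}
For each $j\geq0$, $|\nabla_A^j\Psi|$ tends uniformly to zero at infinity. Consequently $\Phi$, $\hP$ and $\Psi$ have bounded covariant derivatives of every order on $U_{R_0}$.
\end{lemma}

\begin{proof}
View $\nabla_A^j\Psi$ as a $1$-form with values in $(T^*X)^{\otimes j}\otimes(\mathfrak g_P\oplus\mathfrak g_P)$, the form index being that of $\Psi$. The curvature of this bundle is $O(1+|F_A|)$, so Lemma \ref{lem:garding} applies to it. The system \eqref{eq:system} has the form $D\Psi=\Phi\#\Psi$. Differentiate it $j$ times and commute derivatives. Since $\nabla_A\Phi$ and $F_A$ are both linear in $\Psi$, this gives
\[
D\nabla_A^j\Psi=\Phi\#\nabla_A^j\Psi+\sum_{a+b=j-1}\big(\nabla_A^a\Psi\#\nabla_A^b\Psi+\nabla^a\mathcal R_g\#\nabla_A^b\Psi\big).
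\]
Suppose $\nabla_A^i\Psi\in L^2$ for all $i\leq j$, as is the case for $j=0$. By (A), $\nabla_A^i\Psi\in L^4$ for $i<j$. As $\Phi$ is bounded, the right side is in $L^2$, and Lemma \ref{lem:garding} gives $\nabla_A^{j+1}\Psi\in L^2$. By induction all derivatives of $\Psi$ are in $L^2$, hence in $L^6$. So $|\nabla_A^j\Psi|\in W^{1,6}(X)$, and (A) gives the decay. The last assertion follows from the product rule and $m/2\leq|\Phi|\leq m$.
\end{proof}

\subsection{Exponential decay of the transverse components}

Let $J=[\nabla_A\Phi,\Phi]$ be the current in \eqref{eq:EL2}, and put
\[
\tau=|[\nabla_A\Phi,\Phi]|^2+|[F_A,\Phi]|^2,\qquad\zeta=\langle J\wedge*F_A\rangle\in\Omega^2(X).
\]
On $U_{R_0}$ we have $\tau=|\Phi|^2|\Psi^\perp|^2$, so $\tau$ is integrable. We will see that $\tau$ is a divergence up to a small error, and that the corresponding flux $\zeta$ is again bounded by $\tau$.

\begin{proof}[Proof of Theorem \ref{thm:2} (i)]
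We have $*d\zeta=\langle d_AJ,F_A\rangle-\langle J,d_A^*F_A\rangle$. Substituting
\[
d_AJ=[[F_A,\Phi],\Phi]-[\nabla_A\Phi\wedge\nabla_A\Phi]\qquad\text{and}\qquad d_A^*F_A=J,
\]
and using the invariance of the inner product, we find
\begin{equation}\label{eq:key}
-{*d\zeta}=\tau+\big\langle F_A,[\nabla_A\Phi\wedge\nabla_A\Phi]\big\rangle.
\end{equation}
The trilinear form $\langle a,[b,c]\rangle$ is alternating, so it vanishes when two of its arguments are longitudinal. The last term of \eqref{eq:key} is therefore $O(|\Psi||\Psi^\perp|^2)$. Since $|\Psi|\to0$ by Lemma \ref{lem:bounds},
\[
-{*d\zeta}=(1+o(1))\,\tau\qquad\text{as }\rho\to\infty.
\]
On the other hand $J$ is transverse, so by Cauchy--Schwarz
\[
|\zeta|\leq|J|\,|F_A^\perp|=\frac{|J|\,|[F_A,\Phi]|}{|\Phi|}\leq\frac{\tau}{2|\Phi|}.
\]
In particular $\zeta$ and $d\zeta$ are integrable. Applying Stokes' theorem to $\chi_S\zeta$ and letting $S\to\infty$ gives $-\int_{U_R}d\zeta=\int_{\Sigma_R}\zeta$. Since $|\Phi|\to m$, the function $Q(R)=\int_{U_R}\tau$ satisfies
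\[
Q(R)\leq\frac{1+o(1)}{2m}\int_{\Sigma_R}\tau\qquad\text{as }R\to\infty.
\]
By the coarea formula $-Q'(R)=\int_{\Sigma_R}\tau/|d\rho|$, and $|d\rho|\to1$. So for each $c\in(0,1)$ we have $Q'\leq-2cmQ$ for large $R$, and hence
\begin{equation}\label{eq:tail}
\int_{U_R}\tau=O(e^{-2cmR}).
\end{equation}
All derivatives of $\tau$ are bounded, by Lemma \ref{lem:bounds}. As $c<1$ is arbitrary, Lemma \ref{lem:interpolation} gives $\tau=O(e^{-2cm\rho})$ for every $c\in(0,1)$.
\end{proof}

\begin{remark}
Since $J=|\Phi|^2(\tilde A-A)$, the identity \eqref{eq:key} comes from pairing \eqref{eq:EL2} with a multiple of the difference between $A$ and a reference connection. Bounding an energy by its own boundary term in this way is a classical idea; compare Uhlenbeck's removal of singularities \cite{Uhl} and the decay of instantons on tubes \cite[Chapter 4]{Don}. Here the Higgs field supplies the reference connection, so no gauge has to be constructed.
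\end{remark}

\subsection{Quadratic decay of the longitudinal components}

\begin{proof}[Proof of Proposition \ref{prop:expansion} and of Theorem \ref{thm:2} (ii)--(iv)]
Let $\theta$ be either $\nabla_A\Phi$ or $*F_A$, and consider the real $1$-form $\alpha=\langle\hP,\theta\rangle\in L^2(U_{R_0})$. By \eqref{eq:system}, $d_A\theta$ is transverse and $d_A{*\theta}=0$. As $\nabla_A\hP$ is also transverse,
\[
d\alpha=\langle\nabla_A\hP\wedge\theta^\perp\rangle,\qquad d{*\alpha}=\langle\nabla_A\hP\wedge*\theta^\perp\rangle.
\]
Both forms are $O(\tau)$ by \eqref{eq:algebra}, and both have bounded derivatives of every order by Lemma \ref{lem:bounds}. By \eqref{eq:tail} and Lemma \ref{lem:interpolation} they are negligible. Proposition \ref{prop:forms} gives
\begin{equation}\label{eq:alpha}
\langle\hP,\theta\rangle=q\rho^{-2}d\rho+O_\infty(\rho^{-2-\mu}),\qquad q\Vol(\Sigma)=\lim_{R\to\infty}\int_{\Sigma_R}*\alpha.
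\end{equation}
Since $\theta^\perp$ decays exponentially, $|\theta|\lesssim\rho^{-2}$. This proves (iii) and (iv).

For $\theta=*F_A$, Theorem \ref{thm:1} (iv) gives $q\Vol(\Sigma)=4\pi k$, and \eqref{eq:expF} follows from \eqref{eq:alpha} and \eqref{eq:star}. For $\theta=\nabla_A\Phi$ we have $\alpha=d|\Phi|$, and by \eqref{eq:EL1}, Stokes' theorem and \eqref{eq:alpha},
\[
\|\nabla_A\Phi\|_2^2=\lim_{R\to\infty}\int_{\Sigma_R}|\Phi|\,{*\alpha}=mq\Vol(\Sigma).
\]
Integrating \eqref{eq:alpha} along rays from infinity now gives \eqref{eq:expPhi}. For a monopole, $\|\nabla_A\Phi\|_2^2=4\pi mk$ by Theorem \ref{thm:1}.

If $(A,\Phi)$ is irreducible, then this last $q$ is positive, and (ii) follows from \eqref{eq:expPhi} after enlarging $R_0$. Otherwise $|\Phi|$ is constant, and so equal to $m$.
\end{proof}

\subsection{The configuration at infinity}

\begin{proof}[Proof of Theorem \ref{thm:2} (v)]
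Recall $\tilde A=A+W$ and $\omega$ from \eqref{eq:abelian}. The form $\omega-\langle\hP,F_A\rangle$ is $O(\tau)$ and has bounded derivatives of every order, so it is negligible by \eqref{eq:tail} and Lemma \ref{lem:interpolation}. Hence \eqref{eq:expF} gives
\[
\omega=\frac{4\pi k}{\Vol(\Sigma)}\vol_\Sigma+\gamma,
\]
where the coefficients of the $2$-form $\gamma$ on the cylinder, and all their derivatives, are $O(e^{-\mu t})$.

Let $P_\infty=P|_{\Sigma_{R_0}}$, and identify $P|_{U_{R_0}}$ with the pullback of $P_\infty$ by $\tilde A$-parallel transport along rays. Since $\nabla_{\tilde A}\hP=0$, the section $\hP$ becomes a section $\hP_\infty$ independent of $t$. The connection $\tilde A$ becomes a path $a(t)$ of connections on $P_\infty$, and \eqref{eq:abelian} reads
\[
\nabla_{a(t)}\hP_\infty=0,\qquad F_{a(t)}=\omega|_{\{t\}\times\Sigma}\otimes\hP_\infty,\qquad\partial_ta=(\iota_{\partial_t}\gamma)\otimes\hP_\infty.
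\]
By the third equation, $a(t)$ converges in $C^\infty(\Sigma)$, at the rate $O(e^{-\mu t})$, to a smooth connection $A_\infty$. Set $\Phi_\infty=m\hP_\infty$. Passing to the limit in the first two equations gives (v.b) and the formula for $F_{A_\infty}$ in (v.c). Thus $A_\infty$ preserves the nonzero section $\Phi_\infty$, so it is reducible. Its curvature is parallel, so it is Yang--Mills.

Finally, $\Phi=|\Phi|\hP_\infty=\Phi_\infty+O(\rho^{-1})$. Also $|A-\tilde A|=|W|=|\nabla_A\hP|$ decays exponentially in $\rho$, and measuring a $1$-form on $\Sigma_R$ with $g_\Sigma$ instead of $g$ costs only a factor $O(R)$. Therefore $\|A|_{\Sigma_R}-A_\infty\|_{C^0(\Sigma,g_\Sigma)}=O(R^{-\mu})$, which proves (v.a).
\end{proof}

\end{document}
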